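\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\parskip 0.1in
\parindent 0in

\title{{\bf A Short Proof of Linear-Cost Treasure Hunt\\ with Angular Hints}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent walks in the plane and must come within distance 1 of a hidden point, whose distance from the start is at most $D$, with $D$ unknown. At each stop it is shown an angle that has its vertex at the stop and contains the hidden point. Bouchard, Dieudonn\'e, Pelc and Petit proved that a deterministic agent can succeed at cost $O(D)$ if no angle exceeds $\pi$. We give a short proof of this theorem with no case analysis. The agent collects hints along the two midlines of a square, and then walks around the polygon that these hints cut out. One convexity argument shows that this locates the treasure in a quarter of the square. We also give short independent proofs of the two other results of the same authors. For angles bounded by an unknown constant $\beta<2\pi$, our proof improves their bound $O(D^{2-\epsilon})$ to $O(D\log D)$.
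\end{abstract}

\section{Introduction}

{\bf Motivation.}
A walker who keeps asking for directions may learn, each time, only on which side of some line the destination lies. Bouchard, Dieudonn\'e, Pelc and Petit \cite{BDPP} showed that this is enough to arrive after a walk proportional to the initial distance. The statement is simple, but its proof is a long geometric case analysis. The purpose of this paper is to replace that analysis by an argument of a few lines.

{\bf The model and problem formulation.}
We use the model of \cite{BDPP} unchanged. The treasure is a fixed point $z$ of the Euclidean plane. The agent is a point that starts at $O$, can measure directions and lengths, and travels by straight moves of its choice. We have $|Oz|\le D$, and the agent has no information about $D$. At the start, and at the end of every move, an adversary gives the agent a \emph{hint}: a closed angle of size strictly between $0$ and $2\pi$ that contains $z$ and whose vertex is the position of the agent. The treasure is \emph{found}, and the agent halts, as soon as its trajectory comes within distance 1 of $z$. The \emph{cost} of a deterministic algorithm is the length travelled until then, in the worst case over treasures and hints. Hints and computation are free.

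{\bf Our results.}
The main theorem of \cite{BDPP} says that cost $O(D)$, which is optimal, can be achieved when all hints have size at most $\pi$. We prove it as Theorem~\ref{thm:main}, with the bound $184D$; the analysis in \cite{BDPP} gives $2^{10}D$. The proof consists of one short lemma and a geometric sum, and it uses no outside result.

Sections~\ref{sec:beta} and~\ref{sec:lower} treat the other two results of \cite{BDPP} and are not needed for the main theorem. For hints of size at most an unknown constant $\beta<2\pi$, the bound in \cite{BDPP} is $O(D^{2-\epsilon})$, with $\epsilon>0$ depending on $\beta$. We prove $O(D\log D)$, where only the hidden constant depends on $\beta$. For unrestricted hints we derive their lower bound $\Omega(D^2)$ by counting grid points.

{\bf Related work.}
The only earlier proof of the main theorem that we know is the one in \cite{BDPP}. It maintains a rectangle and trims it after one or two hints. It normalizes the position of a hint by eight symmetries, separates good hints from bad ones, splits the bad ones into six cases, and charges the cost of each case to the loss of perimeter. We keep its outer loop over squares of doubling size, a device that goes back to search on the line \cite{BeNe}. The use of the agent's range of vision to clear a thin region along the edge of a hint also appears in some of its six cases.

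The idea closest to our inner step comes from nested convex body chasing. Bansal, B\"ohm, Eli\'a\v{s}, Koumoutsos and Umboh \cite{BBEKU} stay on the coordinate hyperplanes through a center until the current convex body misses all of them. The body then lies in one orthant, and they continue in a smaller ball. Similarly, a method of Nesterov, analyzed by Pasechnyuk and Stonyakin \cite{PS}, minimizes a convex function on a square by searching along midlines and discarding halves. Neither applies as it stands. A hint always contains the point where it was given, so the hints may never exclude a midline entirely; and \cite{PS} shows that Nesterov's method can discard the wrong half for a nonsmooth function. Our addition is the walk around the polygon of hints, which removes this obstacle in all cases at once.

In Section~\ref{sec:beta}, discarding the tiles that a hint excludes is the idea of \cite{BDPP}. Our bound on the remaining tiles is a discrete form of a classical fact from geometric measure theory: a set that avoids a fixed double cone placed at each of its points lies on a Lipschitz graph \cite[Chapter 15]{Ma}. The counting in Section~\ref{sec:lower} is the standard argument for search without hints; see \cite{BCR} and the discussion in \cite{CG}, which studies hints about distance instead of direction.

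\section{Preliminaries}

We assume $D>1$, since otherwise the treasure is found at the start. All squares are closed and have horizontal and vertical sides. The \emph{cross} of a square is the union of its two midlines. It consists of four \emph{arms} issuing from the center, and it cuts the square into four closed \emph{quarters}. We write $B(x)$ for the closed disc of radius 1 centered at $x$. Choices left open in an algorithm are made by any fixed rule.

Let $S_j$ be the square of side $2^j$ centered at $O$, and put $J=\lceil\log_2D\rceil+1$. Then $2D\le 2^J<4D$, and in particular $z\in S_J$.

A square of side $s$ has diameter less than $1.5s$. The walk around a convex polygon contained in it has length at most $4s$, because during this walk each of the two coordinates goes up once and down once, each time by at most $s$. We allow a polygon to degenerate to a segment, which is walked in both directions, or to a point.

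\section{Angles at most $\pi$}\label{sec:main}

In this section every hint has size at most $\pi$. We use only two consequences: a hint is convex, and the point where it is given is not in its interior.

\subsection{High level idea of the algorithm}

Suppose that the treasure lies in a square $S$. The agent walks along the cross of $S$ in unit steps and intersects $S$ with all the hints it receives. The result is a convex polygon $K$ with no stop in its interior. So $K$ can meet the cross only through the narrow gaps between stops, and no disc of radius 1 centered on the cross fits in $K$.

The agent now walks around $K$. If it does not find the treasure, the disc of radius 1 around the treasure does fit in $K$. The centers of the discs that fit form a convex set that misses the cross, so they all lie in one quarter of $S$. The side of the square has been halved, at a cost proportional to that side.

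\subsection{Algorithm and analysis}

Function {\tt Halve} is called with the agent at the center of a square $S$ whose side is an even integer. Algorithm {\tt Hunt1} applies it repeatedly to each of the squares $S_1,S_2,\dots$

\begin{algorithm}[H]
\caption{Function {\tt Halve}$(S)$}
\begin{algorithmic}[1]
\State Walk out and back along each arm of the cross of $S$, in moves of length 1\label{l:cross}
\State $K:=$ the intersection of $S$ with all hints received in line~\ref{l:cross}
\State If $K\neq\emptyset$, go to a vertex of $K$ and walk once around $K$\label{l:around}
\State $Q:=$ a quarter of $S$ that contains the set $C=\{x: B(x)\subseteq K\}$\label{l:choose}
\State Go to the center of $Q$ and \Return $Q$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{{\tt Hunt1}}
\begin{algorithmic}[1]
\For{$j=1,2,3,\dots$}\Comment{phase $j$}
  \State $S:=S_j$
  \State {\bf repeat} $j$ {\bf times:} $S:=$ {\tt Halve}$(S)$
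  \State Go to $O$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:halve}
Consider a call to {\tt Halve}$(S)$, where $S$ has side $s$.
\begin{enumerate}
\item The quarter $Q$ required in line~\ref{l:choose} exists.
\item If $z\in S$, then the treasure is found during the call or $z\in Q$.
\item The agent travels at most $11s$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Since the hints are convex angles, $K$ is a convex polygon or is empty. The set $C\subseteq S$ is convex too, being the intersection of the translates $K-v$ with $|v|\le1$. Suppose that some $x\in C$ lies on the cross. In line~\ref{l:cross} the agent stopped at a point $p$ with $|px|\le 1/2$ and received a hint $H$ there. Then $p$ is an interior point of $B(x)$, and $B(x)\subseteq K\subseteq H$. This is impossible, as $p$ is the vertex of $H$. So the convex set $C$ meets neither midline of $S$, and therefore lies in one quarter.

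2. Every hint contains $z$, so $z\in K$. If the treasure is not found by the end of line~\ref{l:around}, then $z$ is at distance more than 1 from the boundary of $K$. Hence $B(z)\subseteq K$, that is, $z\in C\subseteq Q$.

3. Line~\ref{l:cross} costs $4s$ and the walk around $K$ costs at most $4s$. There are at most two other moves. They stay in $S$, so each costs at most $1.5s$.
\end{proof}

\begin{theorem}\label{thm:main}
If all hints have size at most $\pi$, then Algorithm {\tt Hunt1} finds the treasure at cost at most $184D$.
\end{theorem}

\begin{proof}
In phase $j$, {\tt Halve} is applied to squares of sides $2^j,2^{j-1},\dots,2$, and the agent ends at the center of a square of side 1. Since $z\in S_J$, part 2 of Lemma~\ref{lem:halve} shows that, unless the treasure is found earlier, the last square of phase $J$ contains $z$. Its center is within distance 1 of $z$, so the treasure is found by the end of phase $J$.

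By part 3, the calls in phase $j$ cost less than $22\cdot2^j$ in total, and the return to $O$ costs at most $2^j$. The whole cost is therefore at most $\sum_{j=1}^J23\cdot2^j<46\cdot 2^J<184D$.
\end{proof}

\section{Angles bounded by $\beta<2\pi$}\label{sec:beta}

Here every hint has size at most a constant $\beta<2\pi$ that the agent does not know.

\subsection{High level idea}

Hints need not be convex any more, so the agent keeps a family of squares instead of a single one. It takes a hint at the center of each square, drops the squares that some hint rules out, and cuts the others into quarters. If the hints at two distant squares exclude roughly the same direction, and one square lies in that direction from the other, then it is dropped. This forces the remaining squares to line up along a bounded number of short paths, however small the squares are.

\subsection{Algorithm and analysis}

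\begin{algorithm}[H]
\caption{{\tt Hunt2}}
\begin{algorithmic}[1]
\For{$j=1,2,3,\dots$}\Comment{phase $j$}
  \State $F:=\{S_j\}$
  \For{$t=0$ {\bf to} $j$}\Comment{round $t$}
    \State Follow a shortest closed route from $O$ that stops at the center of each square of $F$\label{l:tour}
    \State Delete from $F$ each square that is disjoint from the hint at one of these centers\label{l:delete}
    \State Replace each square of $F$ by its four quarters
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

At the start of round $t$, the squares of $F$ are cells of the grid that divides $S_j$ into squares of side $2^{j-t}$. Those not deleted in line~\ref{l:delete} are the \emph{survivors} of the round.

\begin{lemma}\label{lem:round}
There is a constant $c$, depending only on $\beta$, such that every round of phase $j$ costs at most $c\,2^j$.
\end{lemma}

\begin{proof}
Put $s=2^j$. Round 0 costs nothing. We take a round whose squares have side $r$, and use its survivors to build a short route for the next round.

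Fix an integer $m$ such that $\theta=2\pi/m$ is at most $(2\pi-\beta)/6$; note that $\theta<\pi/3$. Fix $m$ equally spaced unit vectors. Consider a survivor with center $p$. The complement of the hint at $p$ is an open angle of size at least $6\theta$, and one of the $m$ vectors, say $u$, is within $\theta/2$ of its bisector. Thus
\begin{equation}\label{eq:cone}
\text{if $x\ne p$ and }\angle(x-p,u)\le2\theta,\text{ then $x$ is outside the hint at $p$.}
\end{equation}
The \emph{color} of the survivor consists of $u$ together with its row and column numbers modulo $m$. There are at most $m^3$ colors.

Let $p\neq q$ be the centers of two survivors of the same color, with vector $u$. Then $|pq|\ge mr$. Every point $x$ of the square centered at $q$ has $|xq|\le r$, so $x\ne p$ and $\angle(x-p,q-p)\le\arcsin(1/m)<\theta$. If we had $\angle(q-p,u)\le\theta$, this square would be deleted, by \eqref{eq:cone}. Hence $\angle(q-p,u)>\theta$, and symmetrically $\angle(p-q,u)>\theta$. It follows that the projection of the segment $[pq]$ on a line perpendicular to $u$ has length at least $|pq|\sin\theta$. Joining the centers of one color in the order of their projections therefore gives a path of length at most $1.5s/\sin\theta$.

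The centers for the next round are the centers of the survivors translated by the four vectors $(\pm r/4,\pm r/4)$. So they lie on at most $4m^3$ paths in $S_j$, each of length at most $1.5s/\sin\theta$. At most $4m^3+1$ segments, each of length at most $1.5s$, link these paths into a closed route from $O$. Its length is at most $cs$, with $c=6m^3/\sin\theta+6m^3+1.5$, and the route in line~\ref{l:tour} is no longer.
\end{proof}

\begin{theorem}\label{thm:beta}
If all hints have size at most $\beta<2\pi$, then Algorithm {\tt Hunt2} finds the treasure at cost $O(D\log D)$. In particular, its cost is $O(D^{2-\epsilon})$ for every $\epsilon<1$.
\end{theorem}

\begin{proof}
A square containing $z$ is never deleted. So, unless the treasure is found earlier, the last round of phase $J$ brings the agent to the center of a square of side 1 containing $z$, where the treasure is found. By Lemma~\ref{lem:round}, the cost is at most $\sum_{j=1}^J c(j+1)2^j\le 8c(J+1)D$.
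\end{proof}

\section{Arbitrary angles}\label{sec:lower}

\begin{proposition}
If hints may have any size smaller than $2\pi$, then every deterministic algorithm has cost $\Omega(D^2)$.
\end{proposition}

\begin{proof}
Let $P$ be the set of points of the grid $O+3\mathbb Z^2$ within distance $D$ of $O$, so that $|P|=\Omega(D^2)$. Since $P$ is finite, at every stop the adversary can give an angle smaller than $2\pi$ that contains all of $P$. These hints are valid for every $z\in P$, so the one trajectory they produce must come within distance 1 of every point of $P$. It takes a walk of length at least 1 to get from $B(x)$ to $B(y)$, for distinct $x,y\in P$. If $z$ is the last point of $P$ to be approached, the cost is at least $|P|-1$.
\end{proof}

\section{Conclusion}

Linear cost for hints of size at most $\pi$ follows from two walks, one along the cross of a square and one around a convex polygon. For $\pi<\beta<2\pi$, Theorem~\ref{thm:beta} places the optimal cost between $\Omega(D)$ and $O(D\log D)$. We have not settled the question, asked in \cite{BDPP}, of whether it is linear.

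\end{document}
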